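\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,hyperref}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\al}{{\alpha}}
\newcommand{\be}{{\beta}}
\newcommand{\ph}{{\varphi}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\s}{\sigma}
\newcommand{\D}{\Delta}
\renewcommand{\d}{\,\mathrm{d}}

\begin{document}
\title[Optimality of the Fractional Hardy Weight]
{A Short Proof of the Optimal Hardy Inequality for Fractional Laplacians on the Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary and self-contained proof of the theorem of Keller and Nietschmann that the fractional Hardy weight of Ciaurri and Roncal on the integers is optimal. Criticality follows from testing with powers of the ground state and one application of the Cauchy--Schwarz inequality.
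\end{abstract}
\maketitle

\section{Introduction}

Hardy's inequality says that the Dirichlet Laplacian on $\N$ dominates the weight $1/(4x^2)$, see \cite{KMP06} for its origins. The constant $1/4$ is sharp, and yet the weight can be enlarged at every point \cite{KPP18a}. It is therefore natural to ask for weights which admit no improvement at all. This is made precise by the notion of an \emph{optimal} Hardy weight from \cite{DFP14,KPP18b}.

This note concerns the inequality
\[
\langle \D^\s\ph,\ph\rangle\ge\langle w_\s\ph,\ph\rangle,\qquad \ph\in C_c(\Z),
\]
for the fractional Laplacian on $\Z$ with $0<\s<1/2$. The weight $w_\s$ is due to Ciaurri/Roncal \cite{CR18}, and at infinity it behaves like the sharp weight of the continuum \cite{H77,FLS08}. Keller/Nietschmann \cite{KN23} proved that $w_\s$ is optimal. We give a simpler proof of their theorem.

The difficulty is to show that $w_\s$ is critical, that is, cannot be increased at any point. Two routes to this are known. The first one, taken in \cite{KN23}, inserts a logarithmic cut-off into the ground state representation, bounds the resulting non-local double sums region by region, and concludes by a Banach--Saks argument. Cut-offs also underlie the $L^p$ versions in \cite{BGKS26,FN26}. The second route is due to Hake/Keller/Pogorzelski, who treat $\Z^d$ in \cite{HKP26a} and more general graphs in \cite{HKP26b}. They approximate the ground state by the ground states of neighboring weights. On $\Z^d$ this uses a potential theoretic characterization of positive criticality, an expansion of the Riesz kernels with an error term uniform in the parameter, and the fact that the leading coefficient of the weights is stationary at the critical parameter.

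We test instead with the powers $u^{1+\eps}$ of the ground state $u$ itself. Their energy is controlled by a pointwise inequality which is valid on every graph. No double sum has to be estimated and no criticality theory is invoked. Beyond the equation $\D^\s u=w_\s u$, only the orders of decay of $u$ and $w_\s$ enter.

The ingredients have a history. The pointwise inequality is the one behind the Stroock--Varopoulos inequality \cite{S84,V85}, and testing with powers of a solution is familiar from Moser's iteration \cite{M60}. The final balance of a factor $\eps^2$ against a sum of order $1/\eps$ occurs already in \cite{HKP26a}, which is the work closest to ours. There the factor $\eps^2$ comes from the expansion mentioned above, while here it comes from the Cauchy--Schwarz inequality. Green's formula is applied to monotone functions of a supersolution also in \cite{HKP26c}, where it leads to a different optimal weight for $\D^\s$. A related criticality criterion for Dirichlet forms is given in \cite{TU23}. None of these results is used in our proof of the theorem.

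Section~\ref{s:setup} fixes the notation and states the theorem. Section~\ref{s:family} derives the required facts about the kernels, together with the Hardy inequality, from Fourier series. Section~\ref{s:optimality} contains the new argument.

\section{Set-Up and Main Result}\label{s:setup}

Throughout, $0<\s<1/2$, functions on $\Z$ are real-valued, and $C_c(\Z)$ is the space of finitely supported functions. Sums without a specified range run over $\Z$, and $f\asymp g$ means that $f/g$ lies between two positive constants.

The Fourier transform turns the Laplacian $\D f(x)=2f(x)-f(x+1)-f(x-1)$ on $\ell^2(\Z)$ into multiplication by
\[
m(\theta)=2-2\cos\theta=\bigl(2\sin(\theta/2)\bigr)^2,\qquad \theta\in[0,2\pi].
\]
For $\be>-1/2$, the function $m^\be$ is integrable, and we set
\[
k_\be(x)=\frac1{2\pi}\int_0^{2\pi}m(\theta)^\be e^{ix\theta}\d\theta
=\frac1{2\pi}\int_0^{2\pi}m(\theta)^\be\cos(x\theta)\d\theta,\qquad x\in\Z.
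\]
The operator $\D^\s$ of the spectral calculus is thus the convolution
\[
\D^\s f(x)=\sum_y k_\s(y)f(x-y).
\]
We will see that $|k_\s|\asymp(1+|\cdot|)^{-1-2\s}$. Hence, this formula extends $\D^\s$ to the space $B_\s=\ell^1(\Z,(1+|\cdot|)^{-1-2\s})$, which contains all bounded functions.

We use the terminology of \cite{KN23}. A \emph{Hardy weight} is a non-zero function $w\ge0$ with
\[
\langle\D^\s\ph,\ph\rangle\ge\sum w\ph^2\qquad\text{for all }\ph\in C_c(\Z).
\]
It is \emph{critical} if it is the only Hardy weight $w'$ with $w'\ge w$. The \emph{Agmon ground state} of a critical weight is the strictly positive solution $u\in B_\s$ of $\D^\s u=wu$, which is unique up to a constant factor. This is a general fact \cite{KPP20}, but for the weights considered here we verify it directly. A critical weight is \emph{null-critical} if $\sum wu^2=\infty$ and \emph{positive-critical} if $\sum wu^2<\infty$. A Hardy weight which is critical and null-critical is \emph{optimal}.

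The weight of \cite{CR18} is
\[
w_\s(x)=c_\s\,
\frac{\Gamma(|x|+\frac{1-2\s}4)\,\Gamma(|x|+\frac{3-2\s}4)}
{\Gamma(|x|+\frac{3+2\s}4)\,\Gamma(|x|+\frac{1+2\s}4)},
\qquad
c_\s=4^\s\frac{\Gamma(\frac{1+2\s}4)^2}{\Gamma(\frac{1-2\s}4)^2}.
\]

\begin{thm}[Keller/Nietschmann]\label{main}
For every $0<\s<1/2$, the weight $w_\s$ is an optimal Hardy weight for $\D^\s$.
\end{thm}

Here is the idea. For $\al_0=(1+2\s)/4$, the function $u=k_{-\al_0}$ solves $\D^\s u=w_\s u$ and satisfies $w_\s u^2\asymp(1+|\cdot|)^{-1}$. Thus $\sum w_\s u^2$ diverges, but only barely, since $\sum w_\s u^{2+2\eps}=O(1/\eps)$. If $w'\ge w_\s$ is a Hardy weight, then, up to a truncation,
\begin{align*}
\sum w'u^{2+2\eps}&\le\langle\D^\s u^{1+\eps},u^{1+\eps}\rangle\\
&\le(1+\eps^2)\langle\D^\s u,u^{1+2\eps}\rangle
=(1+\eps^2)\sum w_\s u^{2+2\eps}.
\end{align*}
So $\sum(w'-w_\s)u^{2+2\eps}=O(\eps)$, which forces $w'=w_\s$.

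\section{A Family of Hardy Weights}\label{s:family}

The results of this section are known, see \cite{CRSTV18,CR18,KN23}. We prove them so that the note can be read on its own. Note that $k_0$ is the characteristic function of $0$.

\begin{pro}\label{p:kernel}
\begin{itemize}
\item[(a)] For $0<|\be|<1/2$ and $x\in\Z$,
\[
k_\be(x)=\frac{4^\be\,\Gamma(\frac12+\be)}{\sqrt\pi\,\Gamma(-\be)}\cdot
\frac{\Gamma(|x|-\be)}{\Gamma(|x|+1+\be)}.
\]
In particular, $|k_\be|\asymp(1+|\cdot|)^{-1-2\be}$. Moreover, $k_\be>0$ on $\Z$ if $\be<0$, and $k_\be<0$ on $\Z\setminus\{0\}$ if $\be>0$.
\item[(b)] Let $b(x,y)=-k_\s(x-y)>0$ for $x\ne y$ and $b(x,x)=0$. Then
\[
\D^\s f(x)=\sum_y b(x,y)(f(x)-f(y)),\qquad f\in B_\s.
\]
\item[(c)] For $\s\le\al<1/2$, we have $\D^\s k_{-\al}=k_{\s-\al}$.
\end{itemize}
\end{pro}
\begin{proof}
(a) For $x=0$, the formula is Euler's beta integral. The function $(2\sin(\theta/2))^{2\be+1}\cos((x+\frac12)\theta)$ vanishes at $\theta=0$ and $\theta=2\pi$, and its derivative is
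\[
m(\theta)^\be\bigl[(x+1+\be)\cos((x+1)\theta)-(x-\be)\cos(x\theta)\bigr].
\]
Integration gives $(x+1+\be)k_\be(x+1)=(x-\be)k_\be(x)$. As $k_\be$ is even, the formula follows by induction. The signs can be read off, and the bounds follow from $\Gamma(n+p)/\Gamma(n+q)\sim n^{p-q}$ as $n\to\infty$.

(b) By (a), the Fourier coefficients of the continuous function $m^\s$ are summable. Therefore, $m(\theta)^\s=\sum_yk_\s(y)e^{-iy\theta}$ with uniform convergence. Setting $\theta=0$ gives $\sum k_\s=0$, which is the claim.

(c) Multiply this series by the integrable function $m(\theta)^{-\al}e^{ix\theta}/(2\pi)$ and integrate term by term.
\end{proof}

For $f\in B_\s$ and $\ph\in C_c(\Z)$, part (b) and the symmetry of $b$ give Green's formula
\begin{equation}\label{e:green}
Q(f,\ph):=\frac12\sum_{x,y}b(x,y)(f(x)-f(y))(\ph(x)-\ph(y))=\sum\ph\,\D^\s f,
\end{equation}
where all sums converge absolutely. We write $Q(\ph)=Q(\ph,\ph)=\langle\D^\s\ph,\ph\rangle$. The next statement is the usual consequence of the ground state transform, cf.\ \cite{FSW08,KPP20}.

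\begin{pro}\label{p:hardy}
If $u\in B_\s$ is strictly positive, then $Q(\ph)\ge\sum(\D^\s u/u)\,\ph^2$ for all $\ph\in C_c(\Z)$. In particular, for $\s\le\al<1/2$,
\[
w_{\s,\al}=\frac{\D^\s k_{-\al}}{k_{-\al}}=\frac{k_{\s-\al}}{k_{-\al}}
\]
is a Hardy weight.
\end{pro}
\begin{proof}
Expanding the products and using \eqref{e:green}, we find
\begin{align*}
Q(\ph)-\sum\frac{\D^\s u}{u}\ph^2&=Q(\ph)-Q(u,\ph^2/u)\\
&=\frac12\sum_{x,y}b(x,y)u(x)u(y)\Bigl(\frac{\ph(x)}{u(x)}-\frac{\ph(y)}{u(y)}\Bigr)^2\ge0.
\end{align*}
The second statement follows from Proposition~\ref{p:kernel}~(a) and (c).
\end{proof}

\section{Proof of Optimality}\label{s:optimality}

The following criterion is the heart of the proof.

\begin{pro}\label{p:crit}
Let $u>0$ satisfy $u(x)\to0$ as $|x|\to\infty$ and $\D^\s u=wu$ with $0\neq w\ge0$. Suppose that
\[
S(\eps):=\sum wu^{2+2\eps}\qquad\text{satisfies}\qquad \eps^2S(\eps)\to0\quad\text{as }\eps\searrow0.
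\]
Then $w$ is a critical Hardy weight.
\end{pro}
\begin{proof}
By Proposition~\ref{p:hardy}, $w$ is a Hardy weight. Let $\eps>0$. For $0<r\le s$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:cs}
(s^{1+\eps}-r^{1+\eps})^2=(1+\eps)^2\Bigl(\int_r^s\tau^\eps\d\tau\Bigr)^2
\le\frac{(1+\eps)^2}{1+2\eps}(s-r)(s^{1+2\eps}-r^{1+2\eps}),
\end{equation}
and the constant on the right is at most $1+\eps^2$. For $t>0$, let $v=\max\{u,t\}$ and
\[
\ph=v^{1+\eps}-t^{1+\eps},\qquad \eta=v^{1+2\eps}-t^{1+2\eps}.
\]
Both functions are finitely supported since $u$ vanishes at infinity, and $0\le\eta\le u^{1+2\eps}$. If $u(x)\ge u(y)$, then $0\le v(x)-v(y)\le u(x)-u(y)$. So \eqref{e:cs} with $s=v(x)$ and $r=v(y)$ yields
\[
(\ph(x)-\ph(y))^2\le(1+\eps^2)(u(x)-u(y))(\eta(x)-\eta(y)).
\]
By symmetry, this holds for all $x,y$. We sum against $b$ and apply \eqref{e:green} to get
\begin{equation}\label{e:key}
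Q(\ph)\le(1+\eps^2)Q(u,\eta)=(1+\eps^2)\sum wu\eta\le(1+\eps^2)S(\eps).
\end{equation}

Now let $w'\ge w$ be a Hardy weight. Then $\sum w'\ph^2\le(1+\eps^2)S(\eps)$. As $t\searrow0$, the functions $\ph$ increase to $u^{1+\eps}$, so $\sum w'u^{2+2\eps}\le(1+\eps^2)S(\eps)$. For small $\eps$, we may subtract the finite number $S(\eps)$ and obtain, for every $x$,
\[
0\le(w'(x)-w(x))\,u(x)^{2+2\eps}\le\sum(w'-w)u^{2+2\eps}\le\eps^2S(\eps).
\]
Letting $\eps\searrow0$ gives $w'=w$.
\end{proof}

The criterion applies to all members of the family up to the threshold.

\begin{thm}\label{t:family}
Let $\s\le\al\le\al_0=(1+2\s)/4$. Then $w_{\s,\al}$ is critical with Agmon ground state $k_{-\al}$. It is null-critical for $\al=\al_0$ and positive-critical for $\al<\al_0$.
\end{thm}
\begin{proof}
Write $u=k_{-\al}$, $w=w_{\s,\al}$ and $\delta=1-2\al>0$. By Proposition~\ref{p:kernel}~(a),
\[
u\asymp(1+|\cdot|)^{-\delta},\qquad
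wu^2=k_{\s-\al}k_{-\al}\asymp(1+|\cdot|)^{-1-4(\al_0-\al)},
\]
except that $wu^2$ is supported at $0$ if $\al=\s$. Thus, $\sum wu^2=\infty$ exactly if $\al=\al_0$. Furthermore, there are constants $C,C'$ such that, for $0<\eps\le1$,
\[
S(\eps)\le C\sum_x(1+|x|)^{-1-2\delta\eps}\le\frac{C'}{\eps}.
\]
So $w$ is critical by Proposition~\ref{p:crit}.

It remains to check that $u$ is the only positive solution up to a factor. Let $\tilde u\in B_\s$ be another one, scaled so that $\tilde u(0)=u(0)$, and put $h=\min\{u,\tilde u\}$. At each point, $h$ touches $u$ or $\tilde u$ from below, so $\D^\s h\ge wh$ by Proposition~\ref{p:kernel}~(b). By Proposition~\ref{p:hardy} and criticality, equality holds. Hence,
\[
\sum_yb(0,y)(u(y)-h(y))=-\D^\s(u-h)(0)=-w(0)(u(0)-h(0))=0.
\]
Since $u\ge h$ and $b(0,y)>0$ for $y\neq0$, this gives $u=h$. In the same way, $\tilde u=h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
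We have $\s<\al_0<1/2$ and, by Proposition~\ref{p:kernel}~(a),
\[
w_{\s,\al_0}(x)=4^\s\frac{\Gamma(\frac12+\s-\al_0)\,\Gamma(\al_0)}{\Gamma(\al_0-\s)\,\Gamma(\frac12-\al_0)}
\cdot\frac{\Gamma(|x|+\al_0-\s)\,\Gamma(|x|+1-\al_0)}{\Gamma(|x|+1+\s-\al_0)\,\Gamma(|x|+\al_0)}.
\]
Inserting $\al_0=(1+2\s)/4$ shows that $w_{\s,\al_0}=w_\s$. This weight is optimal by Theorem~\ref{t:family}.
\end{proof}

\begin{rem}[Sharpness of the constant]
Optimal weights are known to be optimal near infinity, cf.\ \cite{KN23}. For $w_\s$, this also follows directly from \eqref{e:key}. Suppose that $\lambda\ge0$, that $K$ is finite, and that $Q(\psi)\ge(1+\lambda)\sum w_\s\psi^2$ for all $\psi\in C_c(\Z)$ vanishing on $K$. Take $\ph$ as in the proof of Proposition~\ref{p:crit} with $u=k_{-\al_0}$ and $\eps\le1$, and let $\psi=\ph1_{\Z\setminus K}$. The functions $\ph$ are uniformly bounded and $k_\s$ is summable. Hence,
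\[
Q(\psi)-Q(\ph)=-\sum_{K}\ph\,\D^\s(\ph+\psi)\le C
\qquad\text{and}\qquad\sum_Kw_\s\ph^2\le C
\]
with $C$ independent of $t$ and $\eps$. Using \eqref{e:key} and letting $t\searrow0$, we get
\[
(1+\lambda)(S(\eps)-C)\le(1+\eps^2)S(\eps)+C.
\]
The sum $S(\eps)$ is finite and, by Fatou's lemma, tends to infinity as $\eps\searrow0$. Therefore, $\lambda=0$. Since $|x|^{2\s}w_\s(x)\to c_\s$ as $|x|\to\infty$, the Hardy inequality fails for $c|x|^{-2\s}$ with any $c>c_\s$, even outside of a finite set.
\end{rem}

\begin{rem}[Other graphs]
The proof of Proposition~\ref{p:crit} uses only that $b$ is symmetric and non-negative with summable rows, so the criterion holds on every weighted graph. On $\Z^d$, for example, the Riesz kernels satisfy $\D^\s k_{-\al}=k_{\s-\al}$ and $k_{-\al}\asymp(1+|\cdot|)^{2\al-d}$ in the relevant range, see \cite{HKP26a}. For $\al=(d+2\s)/4$, this gives $wu^2\asymp(1+|\cdot|)^{-d}$ and again $S(\eps)=O(1/\eps)$. So the optimality of the weight in \cite{HKP26a} follows from these two facts as well.
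\end{rem}

\begin{thebibliography}{CRSTV18}

\bibitem[BGKS26]{BGKS26}
K.~Bogdan, S.~Gupta, K.~Kaleta, and A.~Szczukiewicz.
Critical discrete Hardy inequalities in $L^p$.
arXiv:2608.30551, 2026.

\bibitem[CR18]{CR18}
\'O.~Ciaurri and L.~Roncal.
Hardy's inequality for the fractional powers of a discrete Laplacian.
\emph{J. Anal.}, 26:211--225, 2018.

\bibitem[CRSTV18]{CRSTV18}
\'O.~Ciaurri, L.~Roncal, P.~R. Stinga, J.~L. Torrea, and J.~L. Varona.
Nonlocal discrete diffusion equations and the fractional discrete Laplacian, regularity and applications.
\emph{Adv. Math.}, 330:688--738, 2018.

\bibitem[DFP14]{DFP14}
B.~Devyver, M.~Fraas, and Y.~Pinchover.
Optimal Hardy weight for second-order elliptic operator: an answer to a problem of Agmon.
\emph{J. Funct. Anal.}, 266:4422--4489, 2014.

\bibitem[FLS08]{FLS08}
R.~L. Frank, E.~H. Lieb, and R.~Seiringer.
Hardy--Lieb--Thirring inequalities for fractional Schr\"odinger operators.
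\emph{J. Amer. Math. Soc.}, 21:925--950, 2008.

\bibitem[FN26]{FN26}
F.~Fischer and M.~Nietschmann.
Optimal Hardy inequalities for fractional $p$-Laplacians on the integers.
arXiv:2609.37336, 2026.

\bibitem[FSW08]{FSW08}
R.~L. Frank, B.~Simon, and T.~Weidl.
Eigenvalue bounds for perturbations of Schr\"odinger operators and Jacobi matrices with regular ground states.
\emph{Comm. Math. Phys.}, 282:199--208, 2008.

\bibitem[Her77]{H77}
I.~W. Herbst.
Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$.
\emph{Comm. Math. Phys.}, 53:285--294, 1977.

\bibitem[HKP26a]{HKP26a}
P.~Hake, M.~Keller, and F.~Pogorzelski.
Optimal Hardy inequality for fractional Laplacians on the lattice.
arXiv:2601.00902, 2026.

\bibitem[HKP26b]{HKP26b}
P.~Hake, M.~Keller, and F.~Pogorzelski.
Positive criticality and optimal Hardy inequality for fractional Laplacians.
arXiv:2605.19423, 2026.

\bibitem[HKP26c]{HKP26c}
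P.~Hake, M.~Keller, and F.~Pogorzelski.
Supersolution construction and optimal Hardy inequality for fractional Laplacians.
arXiv:2607.24169, 2026.

\bibitem[KMP06]{KMP06}
A.~Kufner, L.~Maligranda, and L.-E. Persson.
The prehistory of the Hardy inequality.
\emph{Amer. Math. Monthly}, 113:715--732, 2006.

\bibitem[KN23]{KN23}
M.~Keller and M.~Nietschmann.
Optimal Hardy inequality for fractional Laplacians on the integers.
\emph{Ann. Henri Poincar\'e}, 24:2729--2741, 2023. arXiv:2207.12097.

\bibitem[KPP18a]{KPP18a}
M.~Keller, Y.~Pinchover, and F.~Pogorzelski.
An improved discrete Hardy inequality.
\emph{Amer. Math. Monthly}, 125:347--350, 2018.

\bibitem[KPP18b]{KPP18b}
M.~Keller, Y.~Pinchover, and F.~Pogorzelski.
Optimal Hardy inequalities for Schr\"odinger operators on graphs.
\emph{Comm. Math. Phys.}, 358:767--790, 2018.

\bibitem[KPP20]{KPP20}
M.~Keller, Y.~Pinchover, and F.~Pogorzelski.
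Criticality theory for Schr\"odinger operators on graphs.
\emph{J. Spectr. Theory}, 10:73--114, 2020.

\bibitem[Mos60]{M60}
J.~Moser.
A new proof of De Giorgi's theorem concerning the regularity problem for elliptic differential equations.
\emph{Comm. Pure Appl. Math.}, 13:457--468, 1960.

\bibitem[Str84]{S84}
D.~W. Stroock.
\emph{An Introduction to the Theory of Large Deviations}.
Springer, New York, 1984.

\bibitem[TU23]{TU23}
M.~Takeda and T.~Uemura.
Criticality of Schr\"odinger forms and recurrence of Dirichlet forms.
\emph{Trans. Amer. Math. Soc.}, 376, 2023. arXiv:2102.06869.

\bibitem[Var85]{V85}
N.~Th. Varopoulos.
Hardy--Littlewood theory for semigroups.
\emph{J. Funct. Anal.}, 63:240--260, 1985.

\end{thebibliography}

\end{document}
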